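\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\g}{{\mathfrak g}}

\begin{document}

\begin{center}
{\large\bf Anomalies on Moduli Stacks}

{\large\bf and the Denominators of Fayet-Iliopoulos Parameters}
\end{center}

In this paper we determine which fractional Fayet-Iliopoulos parameters survive anomaly cancellation in four-dimensional ${\cal N}=1$ supergravity. Classically, a gerbe structure on the moduli space allows any denominator. We give a necessary and sufficient condition for all local and global fermion anomalies to cancel on a smooth moduli stack, and extract from it two identities in integral cohomology. On a gerbe of dimension $n$, these force the denominator to divide $n+21$. If the gerbe group acts faithfully on the bundle in which the superpotential lives, the denominator must be $1$, $2$, $3$ or $6$, however many fields there are. The same four values are the only ones possible in linear models, with no faithfulness assumption. Explicit examples show that each bound is sharp.

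\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\tableofcontents

\section{Introduction}

The scalar geometry of four-dimensional ${\cal N}=1$ supergravity obeys quantization conditions. Witten and Bagger \cite{bw} showed that the K\"ahler class is the first Chern class of a line bundle. Seiberg \cite{seiberg} and Distler and Sharpe \cite{ds} showed that Fayet-Iliopoulos parameters are also quantized, as they describe the action of the gauge group on that bundle. Seiberg further observed that if all scalar charges are multiples of an integer $p$, the effective parameter is quantized only in units of $1/p$, with $p$ arbitrary (see also \cite{bs}).

Hellerman and Sharpe \cite{hs} interpreted this in terms of fractional line bundles on gerbes. They extended the classical conditions to smooth Deligne-Mumford stacks, and tentatively concluded that fractional Fayet-Iliopoulos parameters are consistent. Later work computed the line bundle in examples \cite{gs,dms}, as reviewed in \cite{review}. These quantization conditions are classical, and none of them bounds the denominator. Both \cite{ds} and \cite{hs} leave open the problem of sigma model anomalies \cite{mn} on stacks.

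This paper solves that problem, and finds that most denominators are inconsistent. Let $\cH$ be the line bundle whose first Chern class $x$ is the K\"ahler class. Let $\T$ be the tangent bundle of the stack, with power sums of Chern roots $s_1,s_2,s_3$. Its rank $n$ is the number of chiral multiplets minus the number of vector multiplets. We show the following.
\begin{itemize}
\item All anomalies cancel if and only if the virtual bundle $\T+24\,\cO-\cH$ stably admits a nondegenerate mass matrix over the six-skeleton of the stack. In that case, in integral cohomology,
\[
(n+21)\,x=-2s_1,\qquad 6x^3=s_1x^2+3s_2x+2s_3 .
\]
\item On a gerbe, the denominator $k$ of the Fayet-Iliopoulos parameter divides $n+21$, and every divisor occurs.
\item If the gerbe group acts faithfully on $\cH$, then $k$ divides $6$. The values $k=2,3,6$ occur exactly for $n\equiv7$ mod $16$, $n\equiv3$ mod $9$, and $n\equiv39$ mod $144$, respectively.
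\item In linear $U(1)$ models, measure the Fayet-Iliopoulos parameter in units of the greatest common divisor of the scalar charges. The set of anomaly-free values is then exactly $\frac16\Z$.
\end{itemize}

Several ingredients come from earlier work. The perturbative anomalies of gauged R-symmetries were studied in \cite{cd,cfm,efk}, and the anomaly polynomial for a manifold target appears in \cite{ds}. Discrete R-symmetry anomalies go back to \cite{ibanez}. The global anomalies of spin-$1/2$ fermions for cyclic groups were computed in \cite{hsieh,gem}, and their dependence on group extensions is discussed in \cite{bd,hsieh,ww}. Bordism methods have recently been applied to particular coset sigma models \cite{sw}. The description of fermion anomalies through real K-theory and Anderson duality is due to Freed and Hopkins \cite{fh}, and our general criterion is an application of it. To our knowledge, the criterion for supergravity, the integral identities and the sharp bounds on denominators are new.

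In section~\ref{rev} we review the classical theory and assemble its anomaly. In section~\ref{lin} we treat linear models, where the argument is elementary. In section~\ref{gen} we turn to general smooth stacks. In section~\ref{gerbe} we specialize to gerbes, bound the denominators, and give examples. Appendix~\ref{appA} contains the proof of the general criterion, and appendix~\ref{appB} the bordism computations used in the examples.

\section{Review of supergravity on stacks and its anomalies}\label{rev}

\subsection{Classical theory}

The data are a compact gauge group $G$, possibly finite or disconnected, a K\"ahler manifold $Y$ on which $G$ acts by holomorphic isometries, and a $G$-equivariant holomorphic Hermitian line bundle $\cH$ whose curvature is the K\"ahler form. The equivariant structure is the Fayet-Iliopoulos parameter \cite{ds}. In our conventions the superpotential is a section of $\cH^{-1}$, and the potential $K=f\log(1+|z|^2)$ on $\PP^1$ corresponds to $\deg\cH=f$.

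Let $\cL$ be a local square root of $\cH$. The left-handed fermions couple to
\begin{equation}\label{fermions}
\chi:\ TY\otimes\cL,\qquad \lambda:\ \g_\C\otimes\cL^{-1},\qquad \psi_\mu:\ \cL^{-1},
\end{equation}
as follows from the K\"ahler transformations in \cite[section 3]{seiberg}.

Topologically, the scalars and gauge fields on an oriented manifold $\Sigma$ define a map
\[
\phi:\ \Sigma\longrightarrow X=(Y\times EG)/G .
\]
We assume that $X$ is a cell complex whose skeleta $X_j$ are finite. A {\it background} is such a map together with a spin structure on $T\Sigma\oplus\phi^*\cH$, which is what is needed to define (\ref{fermions}). If $\cL$ exists globally, this amounts to a spin structure on $\Sigma$, and we recover the setting of \cite{bw,hs}. There $\cL$ (or its dual, depending on conventions) is the Bagger-Witten line bundle.

On $X$ we define
\[
\T=TY-\g_\C,\qquad n={\rm rank}\,\T,\qquad \nu=n+21,\qquad x=c_1(\cH).
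\]
We write $s_j\in H^{2j}(X,\Z)$ for the sum of the $j$th powers of the Chern roots of $\T$. When the action complexifies, $X$ is the homotopy type of the stack $[Y/G_\C]$ and $\T$ is its tangent complex. For a Deligne-Mumford stack presented by charts, we take $X$ to be its classifying space and $\T$ its tangent bundle. Everything below depends only on $(X,\T,\cH)$, so it does not depend on the presentation.

\subsection{Local and global anomalies}

Consider a left-handed Weyl fermion coupled to $E\otimes\cL$, for $E$ a complex bundle on $X$. Its anomaly polynomial $I_6$ is the six-form part of $\hat A(\Sigma)\,e^{x/2}\,{\rm ch}\,E$. Its full anomaly is the exponentiated eta invariant on closed five-dimensional backgrounds. The anomaly cancels if a local counterterm can remove that phase on all backgrounds \cite{fh,wy}.

This condition can be stated topologically. Let $\Omega_d(X)$ be the bordism group of $d$-dimensional backgrounds. A six-dimensional background whose boundary is $\ell$ copies of a five-dimensional one has a Dirac index modulo $\ell$ \cite{fm}. Dividing by $\ell$ gives a homomorphism
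\[
\alpha(E):\ \Omega_6(X;\Q/\Z)\longrightarrow\Q/\Z ,
\]
which is additive in $E$. Its domain fits into the sequence
\begin{equation}\label{uct}
0\longrightarrow\Omega_6(X)\otimes\Q/\Z\longrightarrow\Omega_6(X;\Q/\Z)\longrightarrow{\rm Tors}\,\Omega_5(X)\longrightarrow0 .
\end{equation}
On the subgroup, $\alpha$ is given by integrating $I_6$. If those integrals vanish, $\alpha$ descends to the quotient, where it is the global anomaly. Phases on non-torsion classes can be absorbed into Wess-Zumino terms.

We therefore call a theory {\it anomaly-free} if the total $\alpha$ of its fermions vanishes. This is the standard Dai-Freed condition. It allows for Wess-Zumino terms, and for Green-Schwarz terms built from axions among the coordinates of $Y$.

For the gravitino, the standard prescription including ghosts is to take $E=(T\Sigma_\C-3)\otimes\cH^{-1}$ in six dimensions \cite{agw,wgrav}. Its cubic and mixed gravitational anomalies are then $3$ and $-21$ times those of a gaugino of the same R-charge.\footnote{This is the sign used in \cite{cd,cfm,efk}. In equations (A.1) and (A.2) of the arXiv version of \cite{ds} the gravitino enters with the opposite sign, giving $n+3$ and $n-21$ in place of $n-3$ and $n+21$. The sign is fixed by the fact that the helicity $+3/2$ gravitino and the helicity $+1/2$ gaugino arise from neutral states under the same supercharge, and so have the same R-charge.}

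\subsection{The anomaly of supergravity}

Let us collect all the fermions into one virtual bundle. Fermions with bundles $E$ and $E^*\otimes\cH^{-1}$ can be paired by a mass term, so
\begin{equation}\label{conj}
\alpha(E^*\otimes\cH^{-1})=-\alpha(E).
\end{equation}
Hence the gauginos contribute $-\alpha(\g_\C)$, and together with $\chi$ they give $\alpha(\T)$.

The gravitino has polynomial $-(3x^3+21xp_1)/48$, where $p_1=p_1(\Sigma)$. A spin-$1/2$ fermion with $E=\cH^j$ has polynomial
\[
\big((2j+1)^3x^3-(2j+1)xp_1\big)/48 .
\]
So the gravitino has the same polynomial as $E=24\,\cO-\cH$.

The two also have the same global anomaly. Both are pulled back from the universal case $X=BU(1)$, $\cH=\cO(1)$, in which backgrounds are spin$^c$ manifolds. Since $\Omega_5^{{\rm Spin}^c}=0$, the sequence (\ref{uct}) shows that $\alpha$ is determined there by $I_6$.

The total anomaly is therefore $\alpha(\cE)$, where
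\begin{equation}\label{E}
\cE=\T+24\,\cO-\cH .
\end{equation}
For a Chern root $q$ and $y=q+x/2$, we have $y^3-yx^2/4=\frac12\,q(q+x)(2q+x)$. Summing $y^3/6-yp_1/24$ over the roots of $\cE$ gives
\begin{equation}\label{I6}
I_6=\frac{B}{12}+\frac{(x^2-p_1)A}{48},
\end{equation}
with
\begin{equation}\label{AB}
A=2s_1+\nu x,\qquad B=2s_3+3s_2x+s_1x^2-6x^3 .
\end{equation}
The number of fields does not appear in $B$. The coefficient $6$ of $x^3$ is the source of the universal bounds below.

\section{Linear models}\label{lin}

Let us start with $G=U(1)$, acting linearly on $n+1$ chiral multiplets with charges $q_i$, and on $\cH$ with charge $\xi$. Then $X\simeq BU(1)$. The group $\Omega_5(X)$ vanishes for either parity of $\xi$, since $\Omega_5^{\rm Spin}(BU(1))=\Omega_5^{{\rm Spin}^c}=0$ \cite{gem,dl}. So the theory is anomaly-free exactly when $A=B=0$:
\begin{equation}\label{u1}
2\sum_iq_i+\nu\,\xi=0,\qquad \sum_iq_i(q_i+\xi)(2q_i+\xi)=6\xi^3 .
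\end{equation}
In the example of \cite[section 6.2]{hs} the charges sum to zero. That model is therefore anomalous whenever its Fayet-Iliopoulos parameter is nonzero.

The equations (\ref{u1}) are homogeneous, so we may rescale until the $q_i$ are coprime integers. Then $\xi$ is the possibly fractional parameter of \cite{seiberg,hs}.

\begin{quotation}\noindent
{\bf Result 1.} (a) Let any compact $G$ act linearly on $Y$. Let $\xi$ be the weight of $\cH$ under a maximal torus, and let $\Lambda$ be the lattice generated by the weights of $Y$ and the roots of $G$. If the theory is anomaly-free, then $6\xi\in\Lambda$.

\noindent
(b) For $G=U(1)$ and coprime integer charges, the set of values of $\xi$ in anomaly-free models is exactly $\frac16\Z$.
\end{quotation}

To prove (a), restrict to the maximal torus, where $B$ must vanish as a polynomial on the Cartan subalgebra. Let $v$ be any rational element of that subalgebra on which $\Lambda$ takes integer values. Then $t=\xi(v)$ is a rational root of
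\[
6t^3-s_1(v)\,t^2-3s_2(v)\,t-2s_3(v)=0 .
\]
The coefficients are integers and the leading one is $6$, so $6t\in\Z$. As this holds for all such $v$, we have $6\xi\in\Lambda$.

Fields with an invariant nondegenerate mass term cancel out of $A$ and $B$, and may be dropped before defining $\Lambda$. Thus the bound cannot be evaded by adding massive minimally charged fields.

For (b), first take $\xi=1/k$, with $a$ fields of charge $1$, $b$ fields of charge $-1$, and $c$ neutral fields. Equations (\ref{u1}) become
\begin{gather*}
2k(b-a)=a+b+c+20,\\
k\big[a(k+1)(2k+1)-b(k-1)(2k-1)\big]=6 .
\end{gather*}
They have the following solutions:
\begin{equation}\label{table}
\begin{array}{c|ccc|c}
\xi&a&b&c&n\\ \hline
1&1&23&0&23\\
1/2&3&14&7&23\\
1/3&4&11&7&21\\
1/6&26&43&115&183
\end{array}
\end{equation}
For instance, in the last row $12\cdot17=184+20$ and $26\cdot91-43\cdot55=1$.

Next let $\xi=r/6$ with $r$ a positive integer. Multiplying the charges in the last row by $r$ solves (\ref{u1}), but the charges now have the common factor $r$. We remove it by adding an anomaly-free set of fields that includes charge $1$.

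Choose integers $q_1=1$, $q_2<0$, $q_3>0$ such that the fermion charges $y_j=q_j+\xi/2$ satisfy $0<y_1<-y_2<y_3$. Define the positive rational numbers
\[
a_1=\frac{y_3^2-y_2^2}{y_1},\qquad a_2=\frac{y_3^2-y_1^2}{-y_2},\qquad a_3=\frac{y_2^2-y_1^2}{y_3}.
\]
They obey $\sum a_jy_j=\sum a_jy_j^3=0$. After clearing denominators, we add $a_j$ fields of charge $q_j$. This leaves the anomaly unchanged and makes the charges coprime. Negative $\xi$ follows by reversing all charges, and $\xi=0$ is realized by the charges $\pm1$. This proves (b).

The models (\ref{table}) are examples of the kind envisaged in \cite{seiberg,hs}. Normalize the scalar charges to $k,-k,0$, so that $\cH$ has charge $1$, and take the superpotential to vanish. The D-term condition is
\[
k\sum_{i=1}^a|\phi_i|^2-k\sum_{j=1}^b|\tilde\phi_j|^2=1 .
\]
The moduli stack is a $\Z_k$ gerbe over the total space of $\cO(-1)^{\oplus b}\oplus\cO^{\oplus c}\to\PP^{a-1}$. For $k=2,3,6$ the gerbe is nontrivial, and $\cH$ is the fractional line bundle $\cO(1/k)$. No counterterm is needed. Doubling all charges gives models in which $\cL$ exists globally.

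\section{Consistency conditions on quantum supergravity}\label{gen}

Now let the stack be arbitrary. The previous argument is no longer enough. The gerbe group is finite, and the class $x$ restricted to it is torsion, so the anomaly polynomial cannot see it.

Call a complex vector bundle $F$ {\it massive} if it carries a nondegenerate symmetric pairing $F\otimes F\to\cH^{-1}$. This is the structure provided by a nondegenerate Hessian of a superpotential, except that we require only continuity.

\begin{quotation}\noindent
{\bf Result 2.} The theory is anomaly-free if and only if there are massive bundles $F,F'$ on the six-skeleton $X_6$ such that
\[
\T+24\,\cO-\cH=F-F'\quad\mbox{in }K^0(X_6).
\]
\end{quotation}

The proof is in appendix~\ref{appA}. The criterion implies explicit conditions on characteristic classes.

\begin{quotation}\noindent
{\bf Result 3.} In an anomaly-free theory, the identities
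\begin{align}
(n+21)\,x&=-2s_1,\label{I}\\
6x^3&=s_1x^2+3s_2x+2s_3\label{II}
\end{align}
hold in $H^*(X,\Z)$, torsion included. Conversely, if they hold, then $24\,\alpha(\cE)=0$.
\end{quotation}

To see this, define $D=\cE-\cE^*\otimes\cH^{-1}$. The power sums are additive integral classes, and the roots of $\cE^*\otimes\cH^{-1}$ are $-q-x$. Hence
\begin{equation}\label{sD}
s_1(D)=A,\qquad s_2(D)=-xA,\qquad s_3(D)=B+x^2A .
\end{equation}
A massive bundle satisfies $F\cong F^*\otimes\cH^{-1}$, so Result 2 gives $D=0$ on $X_6$. Restriction to $X_6$ is injective on integral cohomology in degrees up to six. Therefore $A=B=0$ on $X$, which is (\ref{I}) and (\ref{II}).

Conversely, suppose $A=B=0$. Then $c_1(D)=0$ and $2c_2(D)=-s_2(D)=0$, so $2D$ has vanishing rank, $c_1$ and $c_2$. On $X_6$ it therefore lifts to the five-connected cover of $BU$. In other words, it is the image of some $h$ under the natural homomorphism $H^6(X_6,\Z)\to K^0(X_6)$.

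The generator of the reduced K-theory of $S^6$ has $s_3=\pm6$, so $6h=\pm s_3(2D)=0$. Thus $12D=0$ on $X_6$. By (\ref{conj}) we have $\alpha(D)=2\alpha(\cE)$, and $\alpha$ is determined on $X_6$ (see appendix~\ref{appA}). Hence $24\,\alpha(\cE)=0$.

Equation (\ref{I}) is much stronger than the classical condition. Classically, for a compact target, $\cH$ can be any positive line bundle. Quantum mechanically, $\cH^{n+21}$ must be topologically the square of the canonical bundle.

For example, take the target to be a Riemann surface of genus $g$. Then (\ref{I}) reads $11\deg\cH=2g-2$. When this holds, $\cE=12(\cO\oplus\cH^{-1})$ in K-theory, and this bundle is massive. So the anomaly-free compact one-dimensional manifold targets are exactly those of genus $12,23,34,\ldots$, each with a unique K\"ahler class.

\section{Gerby moduli spaces}\label{gerbe}

\subsection{Bounds on the denominator}

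Suppose a finite group $\Gamma$ stabilizes a point of the stack and acts trivially on $\T$ there. The main example is the group of a gerbe over a manifold $M$, or the generic stabilizer of any smooth Deligne-Mumford stack.

The group $\Gamma$ acts on the fiber of $\cH$ by a character. We call the order $k$ of this character the {\it denominator}. For a gerbe, $\cH^k$ is the smallest power of $\cH$ that is pulled back from $M$. For a $U(1)$ model with scalar charges $p$ and parameter $r$, it is the denominator of $r/p$.

Let $\Gamma_0$ be the kernel of the character, and let $e$ be the exponent of $\Gamma_0$. Elements of $\Gamma_0$ act on the light fields either trivially or as $(-1)^F$.

\begin{quotation}\noindent
{\bf Result 4.} In an anomaly-free theory, $k$ divides both $n+21$ and $6e^2$. In particular, if $\Gamma$ acts faithfully on $\cH$, then $k\in\{1,2,3,6\}$.
\end{quotation}

Choose $\gamma\in\Gamma$ whose action on $\cH$ has order $k$. The order of $\gamma$ is $N=km$, where $m$ is the order of $\gamma^k\in\Gamma_0$, so $m$ divides $e$. Pull back along $B\Z_N\to X$. We have $H^*(B\Z_N,\Z)=\Z[u]/(Nu)$, and we can choose the generator $u$ so that $x=mu$. The $s_j$ pull back to zero, so (\ref{I}) and (\ref{II}) become
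\[
\nu m\equiv0,\qquad 6m^3\equiv0\pmod{km}.
\]
This is the claim.

The argument assumes nothing about $Y$ away from one point. In particular, the bounds hold in the presence of Green-Schwarz axions.

The anomaly on $B\Z_N$ can also be evaluated exactly, which shows which cases occur.

\begin{quotation}\noindent
{\bf Result 5.} Let $\Z_{km}$ act trivially on $\T$ and with weight $m$ on $\cH$, and set
\[
C=m^2\big(24+\nu(k^2-1)\big).
\]
The anomaly vanishes on $B\Z_{km}$ if and only if
\[
\begin{array}{ll}
k\mid\nu\ \mbox{ and }\ 24k\mid C,&\mbox{when $m$ is even or $k$ is odd},\\[2pt]
6k\mid C\ \mbox{ and }\ 48k\mid C+3\nu,&\mbox{when $m$ is odd and $k$ is even}.
\end{array}
\]
\end{quotation}

The computation is in appendix~\ref{appB}. These conditions are necessary on every gerbe, for every cyclic subgroup of $\Gamma$. They are also sufficient for the theory with $Y=\C^n$ and a trivially acting $G=\Z_{km}$, since there $X\simeq B\Z_{km}$. Let us look at three cases.

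\begin{itemize}
\item {\it Faithful action on $\cH$.} Here $m=1$. For $k=1$ there is no condition. For $k=2$ the conditions are $12\mid24+3\nu$ and $96\mid24+6\nu$. For $k=3$ they are $3\mid\nu$ and $72\mid24+8\nu$. For $k=6$ they are $36\mid24+35\nu$ and $288\mid24+38\nu$. Solving these,
\begin{equation}\label{cong}
\begin{array}{c|ccc}
k&2&3&6\\ \hline
n&7\bmod16&3\bmod9&39\bmod144
\end{array}
\end{equation}
The dimensions $23$, $21$, $183$ of the nontrivial gerbes in (\ref{table}) satisfy these congruences, as they must.

\item {\it Faithful action on a global $\cL$.} This is the natural minimal case in the conventions of \cite{bw,hs}. Here $\Gamma=\Z_N$ and $m\le2$, so $k\mid24$ and $N\mid48$. Thus the $48$th power of the Bagger-Witten line bundle always descends to $M$. Every divisor $N$ of $48$ occurs for $n=3$, where $C=24m^2k^2$.

\item {\it Arbitrary kernel.} If $k$ is any divisor of $n+21$, then $m=24k$ satisfies the conditions. So the first bound in Result 4 cannot be improved.
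\end{itemize}

As a check, the case $m=1$ can be compared with Hsieh's conditions for spin-$1/2$ fermions with symmetry $({\rm Spin}(4)\times\Z_{2k})/\Z_2$ \cite{hsieh}. In terms of the sums $\Delta_1$, $\Delta_3$ of the odd integer charges and of their cubes, these are
\begin{align*}
(2k^2+k+1)\Delta_3-(k+3)\Delta_1&\equiv0\pmod{48k},\\
k\Delta_3+\Delta_1&\equiv0\pmod{2k}.
\end{align*}
By (\ref{E}), supergravity has $\Delta_1=n+21$ and $\Delta_3=n-3$. Substituting reproduces (\ref{cong}).

\subsection{Fractional K\"ahler classes}

Let us now return to the fractional periods proposed in \cite{seiberg}. Let the moduli stack be a gerbe with finite group $\Gamma$ over an $n$-dimensional K\"ahler manifold $M$.

\begin{quotation}\noindent
{\bf Result 6.} In an anomaly-free theory, the periods of the K\"ahler form on $M$ lie in $\frac{2}{n+21}\Z$. For each $n\ge2$, every positive element of this set is the period over a holomorphic $\PP^1$ in some anomaly-free theory. If $\Gamma$ acts faithfully on $\cH$, the periods also lie in $\frac16\Z$.
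\end{quotation}

The gerbe and $M$ have the same rational cohomology, and $\T$ is the pullback of $TM$. So (\ref{I}) gives $x=-2c_1(M)/\nu$, which is the first statement. The last statement holds because $\cH^6$ descends to $M$, by Result 4.

For the second statement, fix $d\ge3$ and put
\[
f=\frac{2(d-2)}{\nu},\qquad N=12\nu^3 .
\]
Let $U(1)$ act on $Y=(\C^2-0)\times\C^{n-1}$ with charges $(N,N,-dN,0,\ldots,0)$, and on $\cH$ with the integer charge $fN$. The resulting moduli stack is a $\Z_N$ gerbe over the total space of $\cO(-d)\oplus\cO^{\oplus(n-2)}\to\PP^1$. Its K\"ahler form has period $f$ on the zero section. In appendix~\ref{appB} we verify that all its anomalies cancel. As $d$ varies, $f$ runs over the positive elements of $\frac2\nu\Z$.

These examples can avoid the bound $6$ because their compact part is a curve. Suppose instead that $M$ contains a $\PP^3$. Restricting (\ref{II}) to it gives a cubic equation for the period over a line, with integer coefficients and leading coefficient $6$. That period then lies in $\frac16\Z$, whatever $\Gamma$ is.

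In all cases, a nonzero period is at least $2/(n+21)$ in absolute value. With a fixed number of light fields, the limit $p\to\infty$ of \cite{seiberg}, in which the K\"ahler class becomes arbitrary, cannot be taken among anomaly-free theories.

\section{Conclusions}

We have given a necessary and sufficient condition for anomaly cancellation in ${\cal N}=1$ supergravity on a smooth stack, and used it to replace the tentative conclusion of \cite{hs} by a sharp one. Fractional Fayet-Iliopoulos parameters do occur in anomaly-free theories. Their denominators divide $n+21$ in general. They divide $6$ in linear models, and whenever the gerbe group acts faithfully on $\cH$.

Two limits of these statements should be noted. First, anomaly cancellation is only one requirement on a quantum theory, and we make no claim about ultraviolet completions. Where a Wess-Zumino counterterm is needed, as in the examples of Result 6, we have not constructed its supersymmetric completion. This does not affect the necessary conditions, nor the examples of Results 1 and 5, which need no such term.

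Second, we have allowed arbitrary finite gauge groups, but not more general topological sectors such as discrete higher-form gauge fields. These might relax the bound $k\mid6e^2$. The bound $k\mid n+21$ is a mixed gravitational anomaly of the kind which, as C\'ordova and Ohmori showed \cite{co}, no symmetry-preserving unitary topological theory can absorb.

It would be interesting to know whether the denominators $2$, $3$ and $6$ arise on nontrivial gerbes in string compactifications. The congruences (\ref{cong}) say which spectra to look for.

\appendix

\section{Anomalies and real K-theory}\label{appA}

Here we prove Result 2. We show that for any virtual bundle $E$, the anomaly $\alpha(E)$ vanishes if and only if $E$ is a difference of massive bundles on $X_6$.

Let $Z=X^{\cH-2}$ be the Thom spectrum of $\cH$, shifted so that its cells have the same dimensions as those of $X$. By the Pontryagin-Thom construction,
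\[
\Omega_d(X;\Q/\Z)=M{\rm Spin}_d(Z;\Q/\Z).
\]
Cells of dimension greater than six contribute no generators in degree six. Hence $\Omega_6(X_6;\Q/\Z)\to\Omega_6(X;\Q/\Z)$ is onto, and $\alpha(E)$ vanishes on $X$ if and only if it vanishes on $X_6$. From now on we take $X=X_6$, so that $Z$ is finite, with cells in dimensions $0$ through $6$.

Let $U\in K^0(Z)$ be the Thom class represented by the complex $\cO\to\cH$. Write $c:KO\to K$ for complexification, $r:K\to KO$ for realification, and $\beta$ for the Bott element. We use five known results.
\begin{enumerate}
\item By the mod $\ell$ index theorem \cite{fm}, the value of $\alpha(E)$ on a bordism class is the pairing $\langle UE,c(z)\rangle\in K_6({\rm pt};\Q/\Z)=\Q/\Z$. Here $z\in KO_6(Z;\Q/\Z)$ is the image of that class under the Atiyah-Bott-Shapiro map.
\item The map $M{\rm Spin}\to KO$ is an isomorphism on $\pi_j$ for $-3\le j\le7$ \cite{abp}.
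\item By Anderson self-duality of $KO$ \cite{yos,fms}, for finite $Z$ a class in $KO^2(Z)$ vanishes if and only if its pairing with every element of $KO_6(Z;\Q/\Z)$ vanishes in $KO_4({\rm pt};\Q/\Z)=\Q/\Z$.
\item The Bott sequence
\[
KO^0(Z)\stackrel{c}{\longrightarrow}K^0(Z)\stackrel{r\beta^{-1}}{\longrightarrow}KO^2(Z)
\]
is exact \cite{karoubi}.
\item Let $w=w_2(\cH)$. Local spin structures on $\cH$ define a $w$-twisted real Thom class $\Delta$. Multiplication by $\Delta$ is an isomorphism from the Grothendieck group of $w$-twisted real vector bundles on $X$ to $KO^0(Z)$ \cite{dk}.
\end{enumerate}

By the second result, the cofiber of $M{\rm Spin}\to KO$ has no homotopy with $\Q/\Z$ coefficients in degrees $0$ through $6$. Its sixth homology group on $Z$ with these coefficients therefore vanishes. So every $z\in KO_6(Z;\Q/\Z)$ comes from a bordism class.

The map $r$ is $KO$-linear, and it is an isomorphism from $K_4({\rm pt};\Q/\Z)$ to $KO_4({\rm pt};\Q/\Z)$. Hence the index in the first result is identified with
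\[
r\langle\beta^{-1}UE,c(z)\rangle=\langle r(\beta^{-1}UE),z\rangle .
\]
By the third result, $\alpha(E)=0$ if and only if $r(\beta^{-1}UE)=0$. By the fourth, this holds if and only if $UE$ lies in $c(KO^0(Z))$.

It remains to identify that image. A local spin structure on $\cH$ is a local square root $\cL$, and the transition functions of $\cL$ close up to a sign cocycle representing $w$. If $R$ is a $w$-twisted real bundle, then $F=R_\C\otimes\cL^{-1}$ is an ordinary complex bundle. A metric on $R$ gives a nondegenerate symmetric pairing $F\otimes F\to\cH^{-1}$, so $F$ is massive. Conversely, a massive $F$ defines a twisted $O(j,\C)$ bundle $F\otimes\cL$, where $j$ is its rank. Reducing the structure group to $O(j)$ gives such an $R$.

The complexification of $\Delta$ is the spinor complex $\cL^{-1}\to\cL$, which is $\cL^{-1}U$. Thus $c(R\Delta)=FU$. By the fifth result, $c(KO^0(Z))$ consists exactly of the classes $(F-F')U$ with $F$, $F'$ massive. Multiplication by $U$ is an isomorphism $K^0(X)\to K^0(Z)$, so the claim follows. Taking $E=\cE$ gives Result 2.

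\section{Anomalies on sphere bundles}\label{appB}

Here we prove Result 5 and complete the proof of Result 6. In both cases $X$ is, up to homotopy, the sphere bundle of a complex vector bundle $V$ of rank $j$ over $BU(1)$, and $\T$ and $\cH$ are pulled back from $BU(1)$. The method of comparing with $U(1)$ follows \cite{dl,smith}.

Let $u$ generate $H^2(BU(1),\Z)$. Let $\Omega'_d$ be the bordism group of $d$-manifolds $\Sigma'$ with a class $u$ and a spin structure on $T\Sigma'\oplus V\oplus\cH$. The Gysin sequence
\[
\Omega_6(X;\Q/\Z)\longrightarrow\Omega_6(BU(1);\Q/\Z)\stackrel{\sigma}{\longrightarrow}\Omega'_{6-2j}(\Q/\Z)
\]
is exact. The map $\sigma$ sends $\Sigma$ to the zero locus $\Sigma'$ of a generic section of $V$. Since $\Omega_5(BU(1))=0$, the middle group is $\Omega_6(BU(1))\otimes\Q/\Z$, and $\alpha$ is given on it by $I_6$.

Suppose $I_6=c_j(V)J$ for a rational polynomial $J$ in $u$ and $p_1$. Then $\int_\Sigma I_6=\int_{\Sigma'}J$, where on the right $p_1$ stands for $p_1(\Sigma')+p_1(V)$.

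If $J$ is integer-valued on $\Omega'_{6-2j}$, then $\alpha$ factors through $\sigma$, and so it vanishes on $X$. For $j=1$ and $c_1(V)\ne0$ the converse also holds. In that case $\sigma$ is rationally an isomorphism, as the characteristic numbers are $(u^3,up_1)$ on one side and $(u^2,p_1)$ on the other. The kernel of $\sigma$ with $\Q/\Z$ coefficients is then the lattice $\Omega'_4/{\rm torsion}$ modulo the image of $\Omega_6(BU(1))$, and $\alpha$ acts on it as $J$ modulo $\Z$.

\begin{center}{\it Cyclic groups}\end{center}

For $X=B\Z_N$ with $N=km$, take $V=\cO(N)$, $x=mu$, and $\T$ trivial. By (\ref{I6}),
\[
I_6=\frac{(n-3)m^3u^3-\nu m\,u\,p_1}{48}.
\]
Dividing by $Nu$ and substituting $p_1=p_1(\Sigma')+N^2u^2$ gives
\[
J=-\frac{C\,u^2+\nu\,p_1(\Sigma')}{48k},\qquad C=m^2\big(24+\nu(k^2-1)\big).
\]
The four-manifold $\Sigma'$ obeys $w_2=m(k+1)u$ mod $2$.

If $m$ is even or $k$ is odd, then $\Sigma'$ is spin. So $u^2$ is even, and $p_1$ is divisible by $48$ by Rokhlin's theorem. The lattice of pairs $(u^2,p_1)$ is generated by $(2,0)$, from $S^2\times S^2$, and $(0,-48)$, from K3. Thus $J$ is integral if and only if $24k\mid C$ and $k\mid\nu$.

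If $m$ is odd and $k$ is even, then $u$ is characteristic, so $u^2$ is congruent modulo $8$ to the signature $p_1/3$. The lattice is generated by $(1,3)$, from $\PP^2$, and $(8,0)$, from $S^2\times S^2$ with $u=(2,2)$. Thus $J$ is integral if and only if $48k\mid C+3\nu$ and $6k\mid C$. This proves Result 5.

\begin{center}{\it Gerbes over line bundles on $\PP^1$}\end{center}

For the examples of Result 6, we have $V=\cO(N)^{\oplus2}$ and $c_2(V)=N^2u^2$. The class $A$ equals $\big(2(2-d)+\nu f\big)Nu$, which vanishes by the choice of $f$.

The scalar charges are $12\nu^2$ times the integers $(\nu,\nu,-d\nu,0,\ldots,0)$, and the charge of $\cH$ is $12\nu^2$ times $2(d-2)$. As $B$ is a homogeneous cubic in the charges with integer coefficients, $B=(12\nu^2)^3B_0u^3$ for some integer $B_0$. Therefore
\[
I_6=\frac{B}{12}=144\nu^6B_0u^3=N^2u^2\cdot B_0u .
\]
Since $J=B_0u$ is integral on every closed oriented surface, the anomaly vanishes on $X$.

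\end{document}
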